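\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\renewcommand{\d}{{\rm d}}
\def\epsilon{\varepsilon}
\def\one{\mathds{1}}
\def\ul{{\rm ul}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Optimal Orlicz hearts for viscous Hamilton-Jacobi equations]
{Optimal Orlicz hearts for viscous Hamilton-Jacobi equations with and without convexity}
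\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Orlicz hearts in which the viscous Hamilton-Jacobi equation is well-posed for Hamiltonians of quadratic growth. For convex Hamiltonians, the answer is an exponential growth condition on the Young function. Without convexity this is not enough: in every dimension, it is necessary and sufficient that the Young function also grows doubly exponentially along a sequence. In both cases we identify the generator of the solution semigroup on its entire domain, which is the domain of the Laplacian. The same threshold governs scalar quadratic backward stochastic differential equations. A doubly exponential moment of sufficiently high order gives uniqueness without convexity, whereas exponential moments of all orders do not.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the Cauchy problem
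\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t u(t,x)=\frac12\Delta u(t,x)+H(\nabla u(t,x)), & (t,x)\in(0,\infty)\times\R^d,\\
u(0,x)=f(x), & x\in\R^d,
\end{cases}
\end{equation}
for unbounded initial data. The Hamiltonian belongs to $\cH:=\bigcup_{K\geq1}\cH_K$, where $\cH_K$ consists of all $H\colon\R^d\to\R$ with
\[ H(0)=0\quad\mbox{and}\quad |H(p)-H(q)|\leq K(1+|p|+|q|)|p-q|\quad\mbox{for all }p,q\in\R^d. \]
A convex function lies in $\cH$ if and only if $|H(p)|\leq C(|p|+|p|^2)$ for some $C$. For convex $H\in\cH$ whose conjugate is bounded near the origin, Blessing and Kupper~\cite[Theorem~4.5]{BK} constructed a strongly continuous, convex, locally uniformly Lipschitz continuous semigroup for~\eqref{eq:CP} on the Orlicz heart $M^\Phi$ of the Young function $\Phi(x)=(b|x|-1)e^{b|x|}+1$. They computed its generator on a part of the domain and left the description of the whole domain open. We ask for which $\Phi$ such a theory exists, whether convexity is needed, and what the domain is.

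The answers involve two conditions on $\Phi$:
\begin{gather}
\mbox{there exists $c_\Phi\geq1$ with }e^x\Phi(x)\leq\Phi(c_\Phi x)\mbox{ for all }x\geq0, \tag{E1}\label{E1}\\
\limsup_{x\to\infty}\frac{\log\log\Phi(x)}{x}>0. \tag{E2}\label{E2}
\end{gather}
Our main result, Theorem~\ref{thm:main}, states that for every $d\geq1$ and every Young function $\Phi$,
\begin{align*}
\mbox{\eqref{eq:CP} is well-posed in $M^\Phi$ for all convex }H\in\cH&\iff\mbox{\eqref{E1}},\\
\mbox{\eqref{eq:CP} is well-posed in $M^\Phi$ for all }H\in\cH&\iff\mbox{\eqref{E1} and \eqref{E2}}.
\end{align*}
Moreover, a convex Hamiltonian of superquadratic growth admits no Orlicz heart at all. In both well-posed cases, Theorem~\ref{thm:gen} shows that the generator is given by
\[ D(A)=\{f\in M^\Phi\colon\Delta f\in M^\Phi\},\qquad Af=\tfrac12\Delta f+H(\nabla f), \]
and that the semigroup maps all of $M^\Phi$ into $D(A)$ at positive times. For convex $H$, we recover the local Lipschitz continuity of~\cite{BK} without the assumption on the conjugate. For general $H$, we prove continuous dependence but do not claim Lipschitz dependence.

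The argument has two parts. First, condition~\eqref{E1} yields a pointwise estimate which gives existence and compactness for every $H\in\cH$, so that well-posedness reduces to uniqueness. Without convexity, we write the difference of two solutions as an expectation under a Girsanov measure. As long as both solutions stay below a level $a$, the relative entropy of this measure is at most $e^{Ca}$. Hence, events of probability much smaller than $\exp(-e^{Ca})$ can be neglected, see Theorem~\ref{thm:BSDE}. Second, we show that this loss is real. A Hamiltonian which equals $|p|^2/2$ and $-|p|^2/2$ on alternating ranges of $|p|$ transmits information from a null set to positive times, see Theorem~\ref{thm:nonunique}. In the plane, this already happens for $H(p)=(p_1^2-p_2^2)/2$ and a single singularity of order $\log\log(1/|x|)$, see Theorem~\ref{thm:saddle}.

Let us relate these results to earlier work. The semigroup approach of~\cite{BK} builds on~\cite{DKN}. Existence for exponentially integrable data goes back to~\cite{FPR} on bounded domains, and non-existence results for power-type Hamiltonians are contained in~\cite{BSW}. The finest uniqueness results are formulated for backward stochastic differential equations (BSDEs). Kobylanski~\cite{Kob} treated bounded terminal values. Briand and Hu proved existence under exponential moments~\cite{BH06} and uniqueness for convex or concave generators~\cite{BH08}, see also~\cite{DHR}, and~\cite{DHB} for superquadratic generators. Uniqueness for non-convex generators is known if the terminal value is a regular functional of a diffusion~\cite{BR}, or under structural conditions modelled on perturbations of convex or concave functions~\cite{FHT20,WZF,FHT26}. To our knowledge, it was not known whether convexity can simply be dropped in~\cite{BH08}. Corollary~\ref{cor:BSDE} shows that it cannot, and Theorem~\ref{thm:BSDE} gives a substitute which only involves the tail of the terminal value. Several of our tools are borrowed. The exponential a priori bound is that of~\cite{Kob,BH06}, the convexity argument in Lemma~\ref{lem:convex} is the $\theta$-technique of~\cite{DL,BH08}, and the gradient estimate is the doubling argument of~\cite{AC}. Linearization by a change of measure is used in~\cite{HIM} for bounded solutions, and relative entropy in~\cite{DHR} for convex generators.

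Section~\ref{sec:pre} contains preliminaries on Orlicz hearts and the heat semigroup. In Section~\ref{sec:sg}, we construct the nonlinear semigroup and determine its generator. In Section~\ref{sec:opt}, we give the counterexamples and complete the classification.

\section{Preliminaries on Orlicz hearts}\label{sec:pre}

Fix $d\in\N$. We write $|E|$ for the Lebesgue measure of a set $E$, and $B(z,r)$ for the closed ball, with $B(r):=B(0,r)$. Constants $C$ may change from line to line. A Young function is an even, convex function $\Phi\colon\R\to\R_+$ which vanishes only at zero. Its Orlicz heart $M^\Phi$ consists of all measurable $f\colon\R^d\to\R$ with $\int\Phi(\lambda f)\,\d x<\infty$ for all $\lambda>0$, and carries the norm
\[ \|f\|_\Phi:=\inf\Big\{m>0\colon\int_{\R^d}\Phi(f/m)\,\d x\leq1\Big\}. \]
We use the following standard facts, see~\cite{RR}. The space $M^\Phi$ is complete, $C_c^\infty$ is dense, $\|k*f\|_\Phi\leq\|k\|_1\|f\|_\Phi$, and
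\[ \|f\|_\ul:=\sup_{z\in\R^d}\int_{B(z,1)}|f|\,\d x\leq C\|f\|_\Phi. \]
If $f_n\to f$ in $M^\Phi$, then $\Phi(\lambda f_n)\to\Phi(\lambda f)$ in $L^1$ for all $\lambda>0$. Conversely, suppose that $f_n\to f$ locally in measure and that, for all large $\lambda$, the sequence $\Phi(\lambda f_n)$ is dominated by a sequence which converges in $L^1$. Then $f_n\to f$ in $M^\Phi$. We refer to this as dominated convergence.

\begin{example}
Since $e^x\Phi(x)\leq\Phi(e^kx)$ for $x\in[0,k]$, it suffices to check~\eqref{E1} for large $x$. The functions $e^{|x|}-1$ and $(b|x|-1)e^{b|x|}+1$, where $b>0$, satisfy~\eqref{E1} but not~\eqref{E2}. The function $\exp(e^{|x|})-e$ satisfies both conditions.
\end{example}

Let $G_t(x):=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, $P_tg:=G_t*g$ and $P_0g:=g$. If $\|g\|_\ul<\infty$, then $\|P_tg\|_\ul\leq\|g\|_\ul$ and $\|P_tg\|_\infty\leq C(1+t^{-d/2})\|g\|_\ul$. Moreover, $P_tg\to g$ a.e.\ and in $L^1_{\rm loc}$ as $t\downarrow0$.

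\begin{lemma}\label{lem:exp}
Suppose that \eqref{E1} holds.
\begin{enumerate}
\item If $f_n\to f$ in $M^\Phi$ and $\mu\in\R$, then $\|e^{\mu f}\|_\ul<\infty$ and $\|e^{\mu f_n}-e^{\mu f}\|_\ul\to0$.
\item $\|P_tf\|_\infty\leq C\log(2/t)\|f\|_\Phi$ for all $t\in(0,1]$ and $f\in M^\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition~\eqref{E1} implies $e^x\leq e+\Phi(c_\Phi x)/\Phi(1)$ for $x\geq0$. Hence, $\|g^2\|_\ul\leq C\|g\|_\Phi^2$ for $g\in M^\Phi$, and $\|e^{2|\mu f_n|}\|_\ul$ is bounded. Thus, (i) follows from $|e^{\mu f_n}-e^{\mu f}|\leq|\mu||f_n-f|(e^{|\mu f_n|}+e^{|\mu f|})$ and the Cauchy-Schwarz inequality. For~(ii), combine the first inequality with Jensen's inequality $\Phi(P_tf/\|f\|_\Phi)\leq(2\pi t)^{-d/2}$.
\end{proof}

We freely use the maximum principle for bounded functions and bounded drifts, the mean value inequality for subsolutions of the heat equation, and interior Schauder estimates. Call $v$ \emph{regular} on $[0,T]$ if it is continuous on $[0,T]\times\R^d$, of class $C^{1,2}$ for $t>0$, and $v$ and $\sqrt t\,\nabla v$ are bounded. If $H$ is globally Lipschitz and $f$ is bounded and continuous, Picard iteration in Duhamel's formula provides a regular function which solves~\eqref{eq:CP}.

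\begin{lemma}\label{lem:lin}
Let $v$ be regular on $[0,T]$ with $|\partial_tv-\frac12\Delta v|\leq L|\nabla v|$. Then, there exists $C=C(d,L,T)$ such that
\[ |v(t)|+\sqrt t\,|\nabla v(t)|\leq CP_{2t}|v(0)|\quad\mbox{for all }t\in(0,T]. \]
\end{lemma}
\begin{proof}
Since $G_t+\sqrt t\,|\nabla G_t|\leq CG_{2t}$, Duhamel's formula yields
\[ |\nabla v(t)|\leq Ct^{-1/2}P_{2t}|v(0)|+C\int_0^t(t-s)^{-1/2}P_{2(t-s)}|\nabla v(s)|\,\d s. \]
We iterate this and use $P_{2(t-s)}P_{2s}=P_{2t}$. The $n$-th term is at most
\[ C^{n+1}\,\Gamma\big(\tfrac{n+1}{2}\big)^{-1}t^{(n-1)/2}P_{2t}|v(0)|, \]
and the remainder tends to zero because $\sqrt t\,\nabla v$ is bounded. This proves the estimate for $\nabla v$. Inserting it into Duhamel's formula gives the one for $v$.
\end{proof}

\section{The semigroup on an Orlicz heart}\label{sec:sg}

\begin{definition}
A \emph{solution} with initial value $f\in M^\Phi$ is a function
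\[ u\in C([0,\infty);M^\Phi)\cap C^{1,2}((0,\infty)\times\R^d) \]
which satisfies~\eqref{eq:CP}. The problem is \emph{well-posed} in $M^\Phi$ if every $f\in M^\Phi$ has exactly one solution, and $f\mapsto u$ is continuous from $M^\Phi$ to $C([0,T];M^\Phi)$ for all $T>0$.
\end{definition}

The following assumption is in force for the whole section.

\begin{assumption}\label{ass}
The Young function $\Phi$ satisfies~\eqref{E1} and $H\in\cH_K$. We set $\gamma:=4K$, so that $|H(p)|\leq K(|p|+|p|^2)\leq K+\frac\gamma2|p|^2$.
\end{assumption}

\subsection{Construction of solutions}

We start with two a priori estimates.

\begin{lemma}\label{lem:sub}
Let $z\in C([0,\infty);M^\Phi)\cap C^{1,2}((0,\infty)\times\R^d)$ satisfy $\partial_tz-\frac12\Delta z\leq K(|\nabla z|+|\nabla z|^2)$. For every $T>0$, there exists $C_T=C_T(d,K,\Phi)\geq1$ such that, for all $t\in[0,T]$ and $\lambda\geq\gamma$,
\[ e^{\gamma z(t)}\leq e^{\gamma Kt}P_te^{\gamma z(0)}\quad\mbox{and}\quad\Phi(\lambda z(t)^+)\leq P_{2t}\Phi(C_T\lambda z(0)^+). \]
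In particular, every solution $u$ with initial value $f$ satisfies
\begin{align}
e^{\pm\gamma u(t)}&\leq e^{\gamma Kt}P_te^{\pm\gamma f},\label{eq:exp}\\
\Phi(\lambda u(t))&\leq P_{2t}\Phi(C_T\lambda f).\label{eq:dom}
\end{align}
\end{lemma}
\begin{proof}
First, $e^{\gamma z-\gamma Kt}$ is a non-negative subsolution of the heat equation, and its norm $\|\cdot\|_\ul$ is bounded on $[0,T]$ by Lemma~\ref{lem:exp}. By the mean value inequality, it is bounded on $[\epsilon,T]\times\R^d$ for every $\epsilon>0$. The maximum principle gives $e^{\gamma z(t)}\leq e^{\gamma K(t-\epsilon)}P_{t-\epsilon}e^{\gamma z(\epsilon)}$, and Lemma~\ref{lem:exp} allows us to let $\epsilon\downarrow0$.

Second, let $\psi(s):=e^{\gamma s}-1$ and $g:=z(0)^+$. The function $v:=\psi(z)$ is bounded on $[\epsilon,T]\times\R^d$ and satisfies $\partial_tv-\frac12\Delta v\leq K|\nabla v|$. We compare it with the regular solution of the corresponding equation which starts from $\psi(z(\epsilon)^+)$, apply Lemma~\ref{lem:lin} and let $\epsilon\downarrow0$. This yields $\psi(z(t)^+)\leq C_0P_{2t}\psi(g)$ with $C_0=C_0(d,K,T)\geq1$.

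Third, fix $(t,x)$ with $a:=z(t,x)/(2C_0)>0$. Since $\psi$ is convex and $\psi(0)=0$, we obtain $2\psi(a)\leq P_{2t}\psi(g)(x)$, and therefore
\[ \psi(a)\leq P_{2t}\big(\psi(g)\one_{\{g>a\}}\big)(x). \]
For $b>a$ and $\mu\geq\gamma$, the convexity of $\Phi$ and condition~\eqref{E1} imply
\[ \Phi(\mu a)\frac{\psi(b)}{\psi(a)}\leq\Phi(\mu a)\frac{be^{\gamma b}}{a}\leq e^{\gamma b}\Phi(\mu b)\leq\Phi(c_\Phi\mu b). \]
Hence, $\Phi(\mu a)\leq P_{2t}\Phi(c_\Phi\mu g)(x)$. Choose $\mu:=2C_0\lambda$ and $C_T:=2C_0c_\Phi$. The last claim follows with $z:=\pm u$.
\end{proof}

\begin{lemma}\label{lem:grad}
Let $u$ be a solution, $0<s<t$ and $a,b\geq0$. If $|u(s,x)-u(s,y)|\leq a+b|x-y|$ for all $x,y\in\R^d$, then $\|\nabla u(t)\|_\infty\leq b+a(t-s)^{-1/2}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:exp}, $u$ is bounded on $[s/2,t]\times\R^d$. A bounded classical solution of $|\partial_tu-\frac12\Delta u|\leq C(1+|\nabla u|^2)$ satisfies an interior gradient bound which depends only on $d$, $C$, $\sup|u|$ and the distance to the parabolic boundary, see~\cite[Chapter~V, \S3]{LSU}. Hence, $\nabla u$ is bounded on $[s,t]\times\R^d$.

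The function $\phi(\tau,r):=br+a\operatorname{erf}(r/\sqrt{8\tau})$ solves $\partial_\tau\phi=2\partial_r^2\phi$. For $x\neq y$, define
\[ w(\tau,x,y):=u(s+\tau,x)-u(s+\tau,y)-\phi(\tau,|x-y|), \]
and let $\sigma$ be the reflection at the hyperplane orthogonal to $x-y$. The degenerate elliptic operator $\mathcal L:=\frac12\Delta_x+\frac12\Delta_y+\sum_{i,j}\sigma_{ij}\partial_{x_i}\partial_{y_j}$ maps $\phi(\tau,|x-y|)$ to $2\partial_r^2\phi$. Therefore,
\[ \partial_\tau w-\mathcal Lw=H(\nabla u(s+\tau,x))-H(\nabla u(s+\tau,y))\leq C|\nabla_xw+\nabla_yw|. \]
Moreover, $w$ is bounded above, and its upper limit is non-positive at $\tau=0$ and on the diagonal. The weak maximum principle gives $w\leq0$. Thus, $|\nabla u(t)|\leq\partial_r\phi(t-s,0)=b+a(2\pi(t-s))^{-1/2}$.
\end{proof}

\begin{theorem}\label{thm:ex}
The following statements hold:
\begin{enumerate}
\item Let $H_n\in\cH_K$ converge pointwise to $H$, let $f_n\to f$ in $M^\Phi$, and let $u_n$ be solutions for $(H_n,f_n)$. Then, a subsequence converges to a solution for $(H,f)$, locally uniformly on $(0,\infty)\times\R^d$ and in $C([0,T];M^\Phi)$ for all $T>0$.
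\item Every $f\in M^\Phi$ has a solution.
\end{enumerate}
\end{theorem}
\begin{proof}
First, by~\eqref{eq:exp} and Lemma~\ref{lem:grad}, the functions $u_n$ and $\nabla u_n$ are bounded on $[\epsilon,T]\times\R^d$, uniformly in $n$. Hence, $\partial_tu_n-\frac12\Delta u_n$ is bounded there, so that $\nabla u_n$ and $H_n(\nabla u_n)$ are locally uniformly H\"older continuous. By the Schauder estimates, a subsequence converges in $C^{1,2}_{\rm loc}((0,\infty)\times\R^d)$ to a function $u$ which satisfies the differential equation. This step only uses that $\|e^{\pm\gamma f_n}\|_\ul$ is bounded.

Second, set $u(0):=f$ and let $t_n\to t$ in $[0,T]$. Then, $u_n(t_n)\to u(t)$ locally in measure. This is clear for $t>0$. For $t=0$, it follows from~\eqref{eq:exp}, because $P_{t_n}e^{\pm\gamma f_n}\to e^{\pm\gamma f}$ in $L^1_{\rm loc}$ by Lemma~\ref{lem:exp}. By~\eqref{eq:dom}, the functions $\Phi(\lambda u_n(t_n))$ are dominated by $P_{2t_n}\Phi(C_T\lambda f_n)$, which converge in $L^1$. Hence, $u_n(t_n)\to u(t)$ in $M^\Phi$. Since $(t_n)$ was arbitrary, $u$ is continuous and the convergence is uniform on $[0,T]$. This proves~(i).

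Third, let $f\in C_c^\infty$. Replace $H$ by a globally Lipschitz function which agrees with $H$ on $B(\|\nabla f\|_\infty)$, and let $u$ be the regular solution. The maximum principle for $u(t,\cdot+h)-u(t)$ gives $|\nabla u|\leq\|\nabla f\|_\infty$, so that $u$ satisfies the original equation. Lemma~\ref{lem:lin} and dominated convergence show $u\in C([0,\infty);M^\Phi)$. Now (ii) follows from~(i) and the density of $C_c^\infty$.
\end{proof}

\subsection{Uniqueness}

For convex Hamiltonians, Lemma~\ref{lem:sub} is all that is needed.

\begin{lemma}\label{lem:convex}
Let $H$ be convex, and let $u,v$ be solutions with initial values $f,g$ such that $2C_T\gamma\|f-g\|_\Phi\leq1$. Then,
\[ \sup_{t\leq T}\|u(t)-v(t)\|_\Phi\leq8C_TR\,\|f-g\|_\Phi, \]
where $R:=1+\int\Phi(2C_T\gamma f)+\Phi(2C_T\gamma g)\,\d x$.
\end{lemma}
\begin{proof}
Let $\theta\in(0,1]$ with $\theta\geq2C_T\gamma\|f-g\|_\Phi$, and define $z:=v+(u-v)/\theta$. Since $u=(1-\theta)v+\theta z$, convexity implies $\partial_tz-\frac12\Delta z\leq H(\nabla z)$. We have $u-v\leq\theta(z^++v^-)$. Thus, Lemma~\ref{lem:sub} yields
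\[ \int\Phi\Big(\frac{\gamma(u(t)-v(t))^+}{2\theta}\Big)\d x\leq\frac12\int\Phi\Big(C_T\gamma\Big(g+\frac{f-g}{\theta}\Big)\Big)+\Phi(C_T\gamma g)\,\d x\leq R. \]
Hence, $\|(u(t)-v(t))^+\|_\Phi\leq2R\theta/\gamma$. Take the infimum over $\theta$ and interchange $u$ and $v$.
\end{proof}

In the general case, we argue probabilistically. Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\F_s)$, and let $T>0$. We say that $(Y,Z)$ \emph{solves the BSDE} with terminal value $\xi$ if $Y$ is continuous and adapted on $[0,T]$, $Z$ is progressively measurable with paths in $L^2_{\rm loc}([0,T))$, and
\begin{gather}
\d Y_s=-H(Z_s)\,\d s+Z_s\cdot\d W_s\ \mbox{ on }[0,T),\qquad Y_T=\xi,\nonumber\\
e^{\gamma|Y_s|}\leq e^{\gamma KT}\,\E[e^{\gamma|\xi|}\,|\,\F_s]\quad\mbox{for all }s\in[0,T].\label{eq:class}
\end{gather}
By It\^o's formula, $e^{\pm\gamma Y_s+\gamma Ks}$ are local submartingales. Hence, \eqref{eq:class} holds automatically if $\sup_se^{\gamma|Y_s|}$ is integrable. For a function $g$ on a measure space with measure $\nu$, we define
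\[ \kappa(g):=\limsup_{a\to\infty}\frac1a\log\log\frac1{\nu(|g|>a)}, \]
where $\kappa(g):=\infty$ if $g$ is bounded. For instance, $\E[\exp(e^{c|\xi|})]<\infty$ implies $\kappa(\xi)\geq c$. We have not tried to optimize the constant in the next theorem.

\begin{theorem}\label{thm:BSDE}
Let $(Y,Z)$ and $(Y',Z')$ solve the BSDE with terminal values $\xi\leq\xi'$. If $\eta:=|\xi|\vee|\xi'|$ satisfies $\E[e^{2\gamma\eta}]<\infty$ and $\kappa(\eta)>48K$, then $Y\leq Y'$.
\end{theorem}
\begin{proof}
First, let $Y^*:=\sup_s|Y_s|\vee|Y'_s|$. For large $a$, inequality~\eqref{eq:class} shows that the martingale $\E[e^{\gamma\eta}\one_{\{\eta>a\}}|\F_s]$ exceeds $1$ on $\{Y^*\geq2a\}$. The inequalities of Doob and Cauchy-Schwarz give $\P(Y^*\geq2a)\leq C\,\P(\eta>a)^{1/2}$. Hence, there exist $\kappa>24K$ and arbitrarily large $a$ with
\begin{equation}\label{eq:tail}
\P(Y^*\geq a)\leq\exp(-e^{\kappa a}).
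\end{equation}

Second, fix such an $a$ and $s_0<T$. Write $\delta Y:=Y-Y'$, $\delta Z:=Z-Z'$ and $D:=\{|Y_{s_0}|\vee|Y'_{s_0}|<a\}$. For large $n$, let $\tau_n$ be the minimum of $T-1/n$ and the first time $s\geq s_0$ at which
\[ |Y_s|\vee|Y'_s|\geq a\quad\mbox{or}\quad\int_{s_0}^s|Z_r|^2+|Z'_r|^2\,\d r\geq n. \]
Define $b:=\one_{(s_0,\tau_n]}(H(Z)-H(Z'))\,\delta Z/|\delta Z|^2$, with $b:=0$ if $\delta Z=0$. Then, $|b|\leq K(1+2|Z|+|\delta Z|)$ and $\int|b|^2\,\d s$ is bounded. By Girsanov's theorem, the stochastic exponential of $\int b\cdot\d W$ is the density of a probability measure $\Q_n$, which agrees with $\P$ on $\F_{s_0}$, and $\tilde W:=W-\int b\,\d s$ is a $\Q_n$-Brownian motion. On $[s_0,\tau_n]$, we have
\[ \d(\delta Y)=\delta Z\cdot\d\tilde W\quad\mbox{and}\quad\d Y=(b\cdot Z-H(Z))\,\d s+Z\cdot\d\tilde W. \]
This interval is trivial outside $D$, and on $D$ both $Y$ and $Y'$ are bounded by $a$ on it. The first equation therefore implies $\E_{\Q_n}\int_{s_0}^{\tau_n}|\delta Z|^2\,\d s\leq4a^2$. In the second one,
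\[ |b\cdot Z-H(Z)|\leq K(1+5|Z|^2+|\delta Z|^2). \]
Thus, for $\mu:=12K$, the $\Q_n$-drift of $e^{\mu Y}$ is at least $\mu Ke^{\mu Y}(|Z|^2-1-|\delta Z|^2)$. Taking expectations on $D$ yields $\E_{\Q_n}\int_{s_0}^{\tau_n}|Z|^2\,\d s\leq e^{2\mu a}(1+T+4a^2)$. Consequently, the relative entropy satisfies
\begin{equation}\label{eq:ent}
\operatorname{Ent}(\Q_n|\P)=\frac12\E_{\Q_n}\int_{s_0}^{\tau_n}|b|^2\,\d s\leq C(1+a^2)e^{24Ka},
\end{equation}
where $C$ depends only on $K$ and $T$.

Third, let $\epsilon>0$ and $B_n:=D\cap\{\delta Y_{\tau_n}>\epsilon\}$. On $\{Y^*<a\}$, we have $\tau_n\to T$ and $\delta Y_{\tau_n}\to\xi-\xi'\leq0$. Hence, $\limsup_n\P(B_n)\leq\P(Y^*\geq a)$. The martingale property of $\delta Y$ and the entropy inequality give
\[ \E[(\delta Y_{s_0})^+\one_D]\leq\epsilon+2a\,\Q_n(B_n)\leq\epsilon+2a\,\frac{\operatorname{Ent}(\Q_n|\P)+\log2}{\log(1/\P(B_n))}. \]
Letting $n\to\infty$ and $\epsilon\downarrow0$, we obtain from~\eqref{eq:tail} and~\eqref{eq:ent} that
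\[ \E[(\delta Y_{s_0})^+\one_D]\leq Ca(1+a^2)e^{(24K-\kappa)a}. \]
The right-hand side vanishes as $a\to\infty$, while $D$ increases to the whole space.
\end{proof}

\begin{corollary}\label{cor:unique}
Every $f\in M^\Phi$ with $\kappa(f)>48K$ has exactly one solution. This applies to all bounded $f\in M^\Phi$ and, under~\eqref{E2}, to all $f\in M^\Phi$.
\end{corollary}
\begin{proof}
Let $u$ be a solution, $T>0$ and $x\in\R^d$. Define
\begin{equation}\label{eq:FK}
Y_s:=u(T-s,x+W_s),\quad Z_s:=\nabla u(T-s,x+W_s),\quad\xi:=f(x+W_T).
\end{equation}
Inequality~\eqref{eq:exp} reads $e^{\pm\gamma Y_s}\leq e^{\gamma K(T-s)}\E[e^{\pm\gamma\xi}|\F_s]$. This implies~\eqref{eq:class} and, by martingale convergence, $Y_s\to\xi$ as $s\uparrow T$. By It\^o's formula, $(Y,Z)$ solves the BSDE. Moreover, $\xi$ has all exponential moments by Lemma~\ref{lem:exp}, and $\kappa(\xi)\geq\kappa(f)$ because $W_T$ has a bounded density. Thus, Theorem~\ref{thm:BSDE} determines $Y_0=u(T,x)$.

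If the upper limit in~\eqref{E2} exceeds $\delta>0$, then Markov's inequality $|\{|f|>a\}|\leq\Phi(\lambda a)^{-1}\int\Phi(\lambda f)\,\d x$ shows $\kappa(f)\geq\delta\lambda$ for all $\lambda>0$.
\end{proof}

\begin{theorem}\label{thm:sg}
Suppose that Assumption~\ref{ass} holds, and that $H$ is convex or $\Phi$ satisfies~\eqref{E2}. Then, \eqref{eq:CP} is well-posed in $M^\Phi$, and $S(t)f:=u(t)$ defines a strongly continuous semigroup of monotone operators on $M^\Phi$. If $H$ is convex, then the operators $S(t)$ are convex and locally Lipschitz continuous, uniformly for $t$ in bounded intervals.
\end{theorem}
\begin{proof}
Solutions exist by Theorem~\ref{thm:ex}(ii) and are unique by Lemma~\ref{lem:convex} or Corollary~\ref{cor:unique}. Uniqueness implies the semigroup property and, together with Theorem~\ref{thm:ex}(i), the continuous dependence. Monotonicity and convexity follow from the maximum principle for data in $C_c^\infty$ and extend by continuity. The Lipschitz continuity follows from Lemma~\ref{lem:convex}, since $R$ is locally bounded in $f$ and $g$.
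\end{proof}

\subsection{The generator}

Let $Af:=\lim_{t\downarrow0}(S(t)f-f)/t$, where $D(A)$ is the set of all $f$ for which the limit exists in $M^\Phi$. Define
\[ D_\Phi:=\{f\in M^\Phi\colon\Delta f\in M^\Phi\}, \]
where $\Delta f$ is the distributional Laplacian, and endow $D_\Phi$ with the graph norm. Since $\|\Delta G_t\|_1\leq C/t$, the heat semigroup is strongly continuous and analytic on $M^\Phi$, and its generator is $\frac12\Delta$ on $D_\Phi$. Hence, \cite[Theorem~4.3.1]{Lun} applies. It states that, for H\"older continuous $F\colon[0,T]\to M^\Phi$, the function
\begin{equation}\label{eq:duh}
u(t)=P_tf+\int_0^tP_{t-s}F(s)\,\d s
\end{equation}
belongs to $C^1(I;M^\Phi)\cap C(I;D_\Phi)$ and solves $u'=\frac12\Delta u+F$ on $I$. Here, $I=(0,T]$ for $f\in M^\Phi$ and $I=[0,T]$ for $f\in D_\Phi$.

\begin{theorem}\label{thm:gen}
Under the assumptions of Theorem~\ref{thm:sg}, it holds
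\[ D(A)=D_\Phi\subset W^{1,\infty}\quad\mbox{and}\quad Af=\tfrac12\Delta f+H(\nabla f)\quad\mbox{for all }f\in D(A). \]
For every $f\in M^\Phi$, we have $S(\cdot)f\in C^1((0,\infty);M^\Phi)\cap C((0,\infty);D_\Phi)$. If $f\in D(A)$, the same is true on $[0,\infty)$.
\end{theorem}
\begin{proof}
We write $u(t):=S(t)f$ and $F(t):=H(\nabla u(t))$.

First, let $f\in D_\Phi$. Then, $f=P_1f-\frac12\int_0^1P_s\Delta f\,\d s$. It follows from $\|\nabla G_s\|_1\leq Cs^{-1/2}$ and Lemma~\ref{lem:exp}(ii) that $f\in W^{1,\infty}$ and $\nabla f\in M^\Phi$. By~\eqref{eq:exp}, $u(s)\to f$ uniformly as $s\downarrow0$. Lemma~\ref{lem:grad} with $a:=2\|u(s)-f\|_\infty$ and $s\downarrow0$ gives $\|\nabla u(t)\|_\infty\leq\|\nabla f\|_\infty$. Hence, $H$ is Lipschitz on the range of $\nabla u$, formula~\eqref{eq:duh} holds, and Lemma~\ref{lem:lin} yields $\|F(t)\|_\Phi\leq Ct^{-1/2}$ on $(0,T]$. Inserting this into the gradient of~\eqref{eq:duh} shows that $\nabla u$ and $F$ are bounded in $M^\Phi$. We have $\|\nabla G_{t+h}-\nabla G_t\|_1\leq Ch^{1/4}t^{-3/4}$ and $\nabla P_tf=\nabla f+\frac12\int_0^t\nabla P_s\Delta f\,\d s$. Thus, by~\eqref{eq:duh} again, $\nabla u$ and $F$ are H\"older continuous on $[0,T]$. We conclude that $u\in C^1([0,T];M^\Phi)\cap C([0,T];D_\Phi)$ and $f\in D(A)$, with the stated formula for $Af$.

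Second, let $f\in M^\Phi$ and $\epsilon>0$. The gradient of $u$ is bounded on $[\epsilon,T]\times\R^d$. By Lemma~\ref{lem:lin}, $F$ is bounded in $M^\Phi$ on $[2\epsilon,T]$. As before, it is H\"older continuous on $[3\epsilon,T]$, which gives the regularity for $t>0$.

Third, let $f\in D(A)$, so that $\|u(t)-f\|_\Phi\leq Ct$ for $t\in(0,1]$. We show that $N(t):=\|\nabla u(t)\|_\infty$ is bounded. Inequality~\eqref{eq:exp} gives $\|u(t)\|_\infty\leq C\log(2/t)$, and Lemma~\ref{lem:grad} gives $N(t)\leq C/t$. Thus, $h:=u(t)-u(t/2)$ has Lipschitz constant at most $C/t$, and $\|h\|_\Phi\leq Ct$. By Lemma~\ref{lem:exp}(ii),
\[ \|h\|_\infty\leq\|h-P_{t^4}h\|_\infty+\|P_{t^4}h\|_\infty\leq Ct+Ct\log(2/t)\leq Ct^{3/4}. \]
Consequently, $|u(t/4,x)-u(t/4,y)|\leq Ct^{3/4}+N(t)|x-y|$, and Lemma~\ref{lem:grad} implies
\[ N(t/2)\leq N(t)+Ct^{1/4}. \]
Hence, $N(2^{-n})$ is bounded and $u(2^{-n})$ converges uniformly. Since $N$ is non-increasing by Lemma~\ref{lem:grad}, it is bounded, and $f\in W^{1,\infty}$. As in the first step, $u$ is regular and satisfies~\eqref{eq:duh}.

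Fourth, we apply Lemma~\ref{lem:lin} to $v(s):=u(s+t)-u(s)$ at $s=t$ and obtain
\[ \|\nabla u(2t)-\nabla u(t)\|_\Phi\leq Ct^{-1/2}\|u(t)-f\|_\Phi\leq Ct^{1/2}. \]
Since $\nabla u(1)\in M^\Phi$, summation over $t=2^{-n}$ gives $\nabla f\in M^\Phi$, and therefore $H(\nabla f)\in M^\Phi$. By~\eqref{eq:duh}, $\nabla u(t)-P_t\nabla f\to0$ uniformly, so that $F(t)\to H(\nabla f)$ boundedly and a.e. Dividing $u(t)-f$ by $t$ shows $Af=\frac12\Delta f+H(\nabla f)$ in the sense of distributions. Thus, $\Delta f\in M^\Phi$.
\end{proof}

\begin{remark}
In the setting of~\cite{BK}, our semigroup is the one constructed there. Indeed, for $f\in C_c^\infty$, the orbit of the latter has a bounded gradient and satisfies~\eqref{eq:CP} weakly by~\cite[Theorem~4.8]{BK}. By parabolic regularity, it is a solution in our sense, so the two semigroups agree on a dense set.
\end{remark}

\section{Optimality of the Orlicz hearts}\label{sec:opt}

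\subsection{Non-existence}

We first show that neither~\eqref{E1} nor the quadratic growth of $H$ can be relaxed.

\begin{theorem}\label{thm:nonex}
In each of the following cases, there exists $f\in M^\Phi$ which has no solution, not even on a short time interval:
\begin{enumerate}
\item $\Phi$ violates~\eqref{E1} and $H(p)=|p|^2/2$.
\item $\Phi$ is any Young function, and $H$ is convex with $H(0)=0$ and $H\notin\cH$.
\end{enumerate}
\end{theorem}
\begin{proof}
First, we consider~(i). For every $k\in\N$, there exists $x_k\geq k$ with $\Phi(kx_k)<e^{x_k}\Phi(x_k)$. Let $Q_k$ be a cube of volume $1/\Phi(x_k)$. Choose $t_k\leq1/k$ so small that $P_{t_k}\one_{Q_k}\geq\frac34 2^{-d}$ on $Q_k$. Then, choose a union $E_k\subset Q_k$ of equidistant stripes with $|E_k|=e^{-2x_k}|Q_k|$ which is so fine that $P_{t_k}\one_{E_k}\geq2^{-d-1}e^{-2x_k}$ on $Q_k$. For $k\geq4\lambda$, we have $\Phi(4\lambda x_k)|E_k|\leq e^{-k}$. Hence, $f:=\sup_k4x_k\one_{E_k}\in M^\Phi$.

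If $u$ is a solution, then $e^u$ is a positive solution of the heat equation. Thus, $e^{u(t)}\geq P_{t-s}e^{u(s)}$ for $0<s<t$, and Fatou's lemma gives $e^{u(t)}\geq P_te^f$. For large $k$, this implies $u(t_k)\geq x_k$ on $Q_k$, and therefore $\int_{Q_k}\Phi(u(t_k))\,\d x\geq1$. This is impossible, since $\Phi(u(t_k))\to\Phi(f)$ in $L^1$ and $|Q_k|\to0$.

Second, we consider~(ii). Passing to $u(t,x-tq_0)$ with $q_0\in\partial H(0)$, we may assume $H\geq0$. Since $H\notin\cH$, there exist $p_j$ with $|p_j|\to\infty$ and $k_j:=H(p_j)/|p_j|^2\to\infty$. Let $q_j\in\partial H(p_j)$. Then, $|q_j|\geq k_j|p_j|$ and
\[ H(p)\geq sq_j\cdot p-|q_j||p_j|\quad\mbox{for all }p\in\R^d\mbox{ and }s\in[0,1]. \]
Thus, every solution $u$ is a supersolution of a linear equation with constant drift. As $\|u(t)\|_\ul$ is locally bounded in $t$, we can test against the heat kernel. For $t_j:=(|q_j||p_j|)^{-1}$, this gives
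\[ u(t_j,x)\geq P_{t_j}f(x+st_jq_j)-1\quad\mbox{for all }s\in[0,1]. \]
Let $E_j$ be the set of all $y\in B(3)$ for which $y\cdot q_j/|q_j|$ has distance at most $\sqrt{t_j}$ from $|p_j|^{-1}\mathbb Z$. Then, $|E_j|\leq Ck_j^{-1/2}$. Moreover, $t_j|q_j|=|p_j|^{-1}$. Hence, for large $j$ and every $x\in B(1)$, there exists $s\in[0,1]$ with $P_{t_j}\one_{E_j}(x+st_jq_j)\geq1/2$. After passing to a subsequence, $\sum_j\Phi(j^2)|E_j|<\infty$, so that $f:=\sup_jj\one_{E_j}\in M^\Phi$. A solution would satisfy $u(t_j)\geq j/2-1$ on $B(1)$, which contradicts its continuity at $t=0$.
\end{proof}

\subsection{Non-uniqueness}

In this subsection, $\Phi$ satisfies~\eqref{E1} but not~\eqref{E2}. Then, for all $\lambda,c>0$, we have $\Phi(\lambda x)\leq\exp(e^{cx})$ for large $x$. A bounded function with compact support has a unique solution by Corollary~\ref{cor:unique}. This solution does not depend on $\Phi$, since the proof of uniqueness only relies on~\eqref{eq:exp}.

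\begin{theorem}\label{thm:nonunique}
For every $d\geq1$, there exist a smooth radial function $H\in\cH$ with bounded second derivatives, and a function $f$ supported in $[0,1]^d$ with
\[ \int_{[0,1]^d}\exp\big(e^{|f|/3}\big)\,\d x<\infty, \]
such that the following holds. For every $\Phi$ which satisfies~\eqref{E1} but not~\eqref{E2}, we have $f\in M^\Phi$, and there are two solutions $u^\pm$ with initial value $f$ and $u^+(1,0)>u^-(1,0)$. Both are limits of solutions whose initial values are bounded and converge to $f$ in $M^\Phi$.
\end{theorem}
\begin{proof}
First, set $\sigma_n:=(-1)^n$ for $n\geq0$ and $a_n:=4+2\log n$ for $n\geq1$. Define $c_0^\pm:=\pm1$ and $c_n^\pm$ recursively by
\begin{equation}\label{eq:rec}
\tfrac12e^{\sigma_nc_n^\pm}+\tfrac12e^{-a_n}=e^{\sigma_nc_{n-1}^\pm}.
\end{equation}
If $|c_{n-1}^\pm|\leq2$, then $c_n^\pm$ is well-defined and $|c_n^\pm-c_{n-1}^\pm-\sigma_n\log2|\leq e^{2-a_n}=e^{-2}n^{-2}$. Since the signs alternate, induction gives $|c_n^\pm|\leq1+\log2+e^{-2}\pi^2/6<2$ for all $n$.

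Second, we define $H$ and $f$ in terms of radii $\rho_n\geq2\rho_{n-1}$ and integers $m_n>m_{n-1}$ which will be chosen below, where $\rho_0:=1$ and $m_0:=0$. Let $\chi\colon\R_+\to[0,1]$ be smooth with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set
\[ H_0(p):=\tfrac12|p|^2,\quad H_n(p):=H_{n-1}(p)+\sigma_n\chi(|p|/\rho_n)|p|^2,\quad H:=\lim_{n\to\infty}H_n. \]
Then, $H_n(p)=\frac{\sigma_n}2|p|^2$ for $|p|\geq2\rho_n$, and $H=H_n=H_{n-1}$ on $B(\rho_n)$. By scaling, the second derivatives of all these functions are bounded by a constant $K\geq1$ which does not depend on $(\rho_n)$. In particular, they belong to $\cH_K$. Furthermore, let
\[ E_0:=[0,1)^d\quad\mbox{and}\quad E_n:=\{x\in E_{n-1}\colon\lfloor2^{m_n}x_1\rfloor\mbox{ is even}\}, \]
so that $|E_n|=2^{-n}$. Define
\[ f:=-\sum_{n\geq1}\sigma_na_n\one_{E_{n-1}\setminus E_n}\quad\mbox{and}\quad f_n^\pm:=f\one_{E_n^c}+c_n^\pm\one_{E_n}. \]
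The integral in the statement equals $\sum_n2^{-n}\exp(e^{4/3}n^{2/3})<\infty$. Hence, $f\in M^\Phi$, and $f_n^\pm\to f$ in $M^\Phi$ by dominated convergence.

Third, for $\tilde H\in\cH_K$ and bounded $g$ with compact support, denote by $V(\tilde H,g)$ the value of the solution at $(t,x)=(1,0)$. We claim that, for fixed $H_n$ and $m_1,\dots,m_{n-1}$,
\begin{equation}\label{eq:hom}
\lim_{m_n\to\infty}V(H_n,f_n^\pm)=V(H_n,f_{n-1}^\pm).
\end{equation}
Indeed, $|H_n(p)-\frac{\sigma_n}2|p|^2|\leq M$ for a constant $M$. By the maximum principle for $e^{\sigma_nu}$, the solution $u$ for $(H_n,f_n^\pm)$ satisfies
\[ \big|u(t)-\sigma_n\log P_te^{\sigma_nf_n^\pm}\big|\leq Mt. \]
As $m_n\to\infty$, we have $\one_{E_n}\to\frac12\one_{E_{n-1}}$ weakly-$*$ in $L^\infty$. Thus, \eqref{eq:rec} implies $e^{\sigma_nf_n^\pm}\to e^{\sigma_nf_{n-1}^\pm}$ weakly-$*$. By the first step of the proof of Theorem~\ref{thm:ex}, every subsequence of these solutions has a further subsequence which converges locally uniformly for $t>0$ to a classical solution $v$ of the differential equation. The limit satisfies
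\[ \big|v(t)-\sigma_n\log P_te^{\sigma_nf_{n-1}^\pm}\big|\leq Mt, \]
so that $v(t)\to f_{n-1}^\pm$ a.e.\ as $t\downarrow0$. Moreover, \eqref{eq:dom} gives $\Phi(\lambda v(t))\leq P_{2t}\Phi(C_T\lambda a_n\one_{E_0})$. By dominated convergence, $v$ is a solution for $(H_n,f_{n-1}^\pm)$. Since this solution is unique, \eqref{eq:hom} follows.

Fourth, we choose the parameters. Since $V(H_0,f_0^\pm)=\log(P_1e^{\pm\one_{E_0}})(0)$, there exists $\delta>0$ with $\pm V(H_0,f_0^\pm)>\delta$. Suppose that $\pm V(H_{n-1},f_{n-1}^\pm)>\delta$. By Theorem~\ref{thm:ex}(i) and uniqueness for bounded data, there exists $\rho_n\geq2\rho_{n-1}$ such that
\begin{equation}\label{eq:robust}
\pm V(\tilde H,f_{n-1}^\pm)>\delta\quad\mbox{for all }\tilde H\in\cH_K\mbox{ with }\tilde H=H_{n-1}\mbox{ on }B(\rho_n).
\end{equation}
This applies to $\tilde H=H_n$. By~\eqref{eq:hom}, we can then choose $m_n$ with $\pm V(H_n,f_n^\pm)>\delta$, which completes the induction.

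Finally, \eqref{eq:robust} also applies to $\tilde H=H$. Hence, $\pm V(H,f_n^\pm)>\delta$ for all $n$, and Theorem~\ref{thm:ex}(i) provides solutions $u^\pm$ for $(H,f)$ with $\pm u^\pm(1,0)\geq\delta$.
\end{proof}

In particular, the semigroup on bounded data has no continuous extension to the space used in~\cite{BK}. The example also shows that Theorem~\ref{thm:BSDE} is sharp up to the value of the constant.

\begin{corollary}\label{cor:BSDE}
For every $d\geq1$, there exist a smooth $H\colon\R^d\to\R$ with bounded second derivatives and $\xi=f(W_1)$ with $\E[\exp(e^{|\xi|/3})]<\infty$ such that
\[ Y_s=\xi+\int_s^1H(Z_r)\,\d r-\int_s^1Z_r\cdot\d W_r,\quad s\in[0,1], \]
has two solutions with $Y_0^+\neq Y_0^-$. For both, $\sup_s|Y_s^\pm|$ has exponential moments of all orders and $\E\int_0^1|Z_s^\pm|^2\,\d s<\infty$.
\end{corollary}
\begin{proof}
Apply~\eqref{eq:FK} to $u^\pm$ with $T=1$ and $x=0$. The exponential moments follow from~\eqref{eq:class} and Doob's inequality. The drift of $\cosh(2\gamma Y)$ is at least $\cosh(2\gamma Y)(\gamma^2|Z|^2-2\gamma K)$, so that localization gives the bound for $Z$.
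\end{proof}

The oscillation of $H$ is not essential, as the following explicit example shows. Let $d=2$, $|x|_\infty:=|x_1|\vee|x_2|$ and $\alpha(r):=4\log(1+\log^+(1/r))$.

\begin{theorem}\label{thm:saddle}
Let $H(p):=\frac12(p_1^2-p_2^2)$ and $f(x):=\operatorname{sign}(|x_2|-|x_1|)\,\alpha(|x|_\infty)$. If $\Phi$ satisfies~\eqref{E1} but not~\eqref{E2}, then $f\in M^\Phi$, and there exist $t_0>0$ and two solutions $u^\pm$ with initial value $f$ such that $\pm u^\pm(t,0)\geq1$ for all $t\in(0,t_0]$.
\end{theorem}
\begin{proof}
The function $\exp(e^{|f|/8})$ is locally integrable and $f$ has compact support, so that $f\in M^\Phi$. Define $f_\epsilon(x):=\alpha(\epsilon)$ for $|x|_\infty<\epsilon$ and $f_\epsilon(x):=f(x)$ otherwise. Then, $f_\epsilon\to f$ in $M^\Phi$. Let $u_\epsilon$ be the corresponding bounded solution. Below, $G_t$ and $P_t$ are one-dimensional, and the constants $C$ and $t_0$ do not depend on $\epsilon$. We use that $\log U(t,x_1)-\log V(t,x_2)$ satisfies the differential equation whenever $U,V>0$ solve the heat equation. Set $\ell(t):=\log(1/t)$, $R(t):=\sqrt t\,\ell(t)$ and
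\[ O:=\{(t,x)\colon\epsilon^2<t\leq t_0,\ |x_2|<R(t)\}, \]
where $t_0$ is so small that $t\leq2R(t)\leq t^{1/4}<e^{-2}$ for all $t\leq t_0$.

First, we show that, on the parabolic boundary of $O$,
\begin{equation}\label{eq:out}
u_\epsilon(t,x)\geq-\frac{x_1^2}{2t}+4\log\ell(t)-C.
\end{equation}
Fix such a point and let $r:=\sqrt t\geq\epsilon$. Define $V_0(y_2):=\sup_{|y_1|<r}e^{-f_\epsilon(y_1,y_2)}$, and let $U_0$ be equal to $1$ on $(-r,r)$ and to $e^{-2\alpha(\epsilon)}$ elsewhere. Then, $f_\epsilon(y)\geq\log U_0(y_1)-\log V_0(y_2)$, and both sides are bounded. Theorem~\ref{thm:BSDE}, applied along Brownian paths as in~\eqref{eq:FK}, gives
\[ u_\epsilon(t,x)\geq\log P_tU_0(x_1)-\log P_tV_0(x_2). \]
By symmetry of the interval, $P_tU_0(x_1)\geq P_t\one_{(-r,r)}(x_1)\geq\frac12e^{-x_1^2/2t}$. It remains to prove $P_tV_0(x_2)\leq C\ell^{-4}$. For $|y_2|\geq r$, we have $V_0(y_2)=e^{-\alpha(|y_2|)}\leq1$. Since $|x_2|\leq R$, the region $|y_2|>2R$ contributes at most $2e^{-\ell^2/2}$. The region $r\leq|y_2|\leq2R$ contributes at most $e^{-\alpha(2R)}\leq(\ell/4)^{-4}$. If $t=\epsilon^2$, the same bound holds for $|y_2|<r$, because there $V_0=e^{-\alpha(r)}$. Otherwise $|x_2|=R$, and this region contributes at most
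\[ t^{-1/2}e^{-(\ell-1)^2/2}\int_{-1}^1e^{\alpha(|y|)}\,\d y\leq Ce^{\ell/2-(\ell-1)^2/2}\leq C\ell^{-4}. \]

Second, $m(y):=|y|^{-1}\log^{-2}(1/|y|)\one_{\{|y|<e^{-2}\}}$ is a probability density which is non-increasing in $|y|$. Define
\[ v(t,x):=1+\log G_t(x_1)-\log P_tm(x_2)=1-\frac{x_1^2}{2t}-\log\big(\sqrt{2\pi t}\,P_tm(x_2)\big). \]
For $|x_2|\leq R$, we have $P_tm(x_2)\geq\frac12m(2R)\geq(4\sqrt t\,\ell^3)^{-1}$. Thus,
\[ v(t,x)\leq-\frac{x_1^2}{2t}+3\log\ell(t)+C\quad\mbox{on }\overline O. \]
After decreasing $t_0$, inequality~\eqref{eq:out} shows $v\leq u_\epsilon$ on the parabolic boundary of $O$. Since $u_\epsilon$ is bounded and $v\to-\infty$ uniformly in $O$ as $|x_1|\to\infty$, the maximum principle gives $v\leq u_\epsilon$ in $O$. It follows from $P_tm\leq(2\pi t)^{-1/2}$ that $u_\epsilon(t,0)\geq v(t,0)\geq1$ for all $t\in(\epsilon^2,t_0]$.

Third, Theorem~\ref{thm:ex}(i) provides a solution $u^+$ with initial value $f$ and $u^+(t,0)\geq1$ for $t\in(0,t_0]$. Both $H$ and $f$ change sign when the two coordinates are interchanged. Hence, $u^-(t,x_1,x_2):=-u^+(t,x_2,x_1)$ is a solution with the same initial value.
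\end{proof}

We can now complete the classification.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and let $\Phi$ be a Young function.
\begin{enumerate}
\item Problem~\eqref{eq:CP} is well-posed in $M^\Phi$ for every convex $H\in\cH$ if and only if $\Phi$ satisfies~\eqref{E1}.
\item Problem~\eqref{eq:CP} is well-posed in $M^\Phi$ for every $H\in\cH$ if and only if $\Phi$ satisfies~\eqref{E1} and~\eqref{E2}.
\item For a convex $H$ with $H(0)=0$, problem~\eqref{eq:CP} is well-posed in some Orlicz heart if and only if $H\in\cH$.
\end{enumerate}
\end{theorem}
\begin{proof}
In all three cases, sufficiency follows from Theorem~\ref{thm:sg}. The necessity of~\eqref{E1} and of $H\in\cH$ is Theorem~\ref{thm:nonex}, and the necessity of~\eqref{E2} is Theorem~\ref{thm:nonunique}.
\end{proof}

\end{document}
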